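\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{utheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ind}{\!\uparrow}
\newcommand{\la}{\lambda}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\begin{abstract}
For every subgroup $G$ of $S_n$ we determine, up to a bounded power, the largest
multiplicity of an irreducible character in the permutation character of $S_n$ on
the cosets of $G$. We deduce a structure theorem for the subgroups for which this
multiplicity is at most $M$. For large $M$ it holds in the best possible range
$n\ge (M+1)(M+2)$. We also describe the subgroups from which some character
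induces to $S_n$ with bounded multiplicities. These results extend work of Saxl,
Wildon, Godsil and Meagher, and Turek on multiplicity one.
\end{abstract}

\title{Multiplicities in permutation characters of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{Keywords:} symmetric group, permutation character, bounded multiplicity,
Gelfand pair, plethysm

\bigskip

This paper contains three theorems on the size of the multiplicities in a character
induced to a symmetric group from an arbitrary subgroup.

Given a character $\psi$ of $S_n$, let $m(\psi)=\max_\la\langle\psi,\chi^\la\rangle$,
where $\chi^\la$ runs over the irreducible characters. For $G\le S_n$ put
$m(G)=m(1_G\ind^{S_n})$. Subgroups are considered up to conjugacy, and the factors of
a direct product act on disjoint sets. We write $B_n$ for $S_2\wr S_{\fl{n/2}}\le S_n$,
the stabilizer of a maximal matching. For $n\ge4$ let $W_n=E\rtimes A_{\fl{n/2}}$, where
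$E$ is the group of even permutations in the base group of $B_n$. Thus $|B_n:W_n|=4$.
The subscripts in $B_n$ and $W_n$ record the degree.

Starting from a list of candidates due to Saxl \cite{Saxl}, Wildon
\cite[Theorem~2]{Wildon} found all subgroups with $m(G)=1$ for $n\ge66$. Godsil and
Meagher \cite{GM} independently did so for all $n$. In outline, the answer is as follows.

\begin{utheorem}[Saxl, Wildon, Godsil, Meagher]
Let $n\ge66$ and suppose that $m(G)=1$. Then either $G$ contains $A_a\times A_b$
with $n-a-b\le9$, or $G$ has index at most $2$ in $B_n$.
\end{utheorem}

Turek \cite{Turek} later classified, for $n\ge66$, the subgroups having any character
$\rho$ with $m(\rho\ind^{S_n})=1$. All these results concern multiplicity one, and we
know of no earlier classification that allows larger multiplicities.

Our first theorem needs no hypothesis on $G$, on $n$ or on the multiplicities. The
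$3$-cycles in $G$ generate a normal subgroup $A_{a_1}\times\dots\times A_{a_r}$, where
$a_1\ge\dots\ge a_r\ge3$ and $r\ge0$. We call its non-trivial orbits the \emph{cells}
of $G$. Let $\Sigma$ be the set of points lying in no cell, and put
\[ u=|\Sigma|,\qquad q=\fl{\sqrt u},\qquad K=G\cap\Sym(\Sigma). \]

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that, for all $n$ and all $G\le S_n$,
\[ C^{-1}P(G)^{1/C}\le m(G)\le C\,P(G)^C, \]
where
\[ P(G)=\prod_{i=3}^r\binom{a_i+i-2}{a_i}\cdot\prod_{i=1}^r\binom{\min(a_i,q)+q}{q}
\cdot\max\Bigl(1,\frac{|B_u|}{|K|}\Bigr). \]
\end{theorem}

So $1+\log m(G)$ can be read off, up to a constant factor, from the sizes of the cells
and the order of one subgroup. The two families in the theorem quoted above correspond
to the two ways in which $P(G)$ can stay bounded as $n$ grows. The proof, in \S1, does not use the
classification of finite simple groups.

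For multiplicities up to about $\sqrt n$ we obtain a sharp extension of the quoted theorem.

\begin{theorem}\label{thm:bounded}
There is an absolute constant $M_0$ with the following property. Let $M\ge M_0$ be
an integer and let $n\ge(M+1)(M+2)$. If $G\le S_n$ and $m(G)\le M$, then one of:
\begin{enumerate}
\item[\textup{(a)}] $G$ contains $A_a\times A_b$, where $n-a-b\le2M-1$;
\item[\textup{(b)}] $W_n\le G\le B_n$.
\end{enumerate}
Conversely, $m(G)\le2(n-a-b+2)!$ in case \textup{(a)} and $m(G)\le4$ in case \textup{(b)}.
\end{theorem}

This is proved in \S2. In \S4 we show that neither $(M+1)(M+2)$ nor $2M-1$ can be
lowered, even by one. Multiplicities below $M_0$ are covered by taking $M=M_0$. Some
such threshold is needed, since the multiplicity-free subgroup
$S_{n-9}\times\mathrm{P\Gamma L}(2,8)$ of \cite{Wildon} satisfies neither conclusion
with $M=1$.

Our third theorem, proved in \S3, allows arbitrary characters, as Turek does.

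\begin{theorem}\label{thm:chars}
For each $M$ there exists $N$ such that if $G\le S_n$ has a character $\rho$ with
$m(\rho\ind^{S_n})\le M$, then one of:
\begin{enumerate}
\item[\textup{(a)}] $G$ contains $A_{n_1}\times A_{n_2}\times A_{n_3}\times A_{n_4}$,
where $n_i\ge0$ and $n-\sum n_i\le N$;
\item[\textup{(b)}] $W_{2t}\times A_{n-2t}\le G\le B_{2t}\times S_{n-2t}$ for some $t\ge2$.
\end{enumerate}
Conversely, every group in \textup{(a)} or \textup{(b)} has index at most $16$ in a
subgroup of $S_n$ having a character $\rho$ with $m(\rho\ind^{S_n})$ bounded in terms
of $N$ alone.
\end{theorem}

We have not computed $C$, $M_0$ or $N$. Our theorems therefore do not replace the exact
lists known for multiplicity one, and they do not decide the individual characters
left open in \cite{Turek}.

\section{Proof of Theorem~\ref{thm:all}}

We write $X\ll Y$ if $X\le CY$ for an absolute constant $C$. In this section and the
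next, \emph{large} means greater than a suitable absolute constant. The group induced
by $G$ on an invariant set $\Delta$ is denoted $G^\Delta$. Put
\[ L(a,b)=\log\binom{a+b}{a}=\sum_{j=1}^a\log(1+b/j). \]
This function is symmetric, and is increasing and subadditive in each variable. For $a\ge1$,
\begin{equation}\label{eq:L}
a\log(1+b/a)\le L(a,b)\le a\log\bigl(e(1+b/a)\bigr).
\end{equation}
In particular $L(a,b)\ge a\log2$ when $a\le b$. We shall also use the bound
$p(n)\le e^{3\sqrt n}$ for the number of partitions, and the inequality
\begin{equation}\label{eq:B}
|B_n|^2\le(n+1)!,
\end{equation}
which follows from $4^t\le(2t+1)\binom{2t}{t}$.

\subsection{Symmetric functions}
We identify characters of symmetric groups with symmetric functions, with the notation
of \cite[Chapter~I]{Mac} except that plethysm is written $f[g]$. Thus $m(f)$ is the
largest Schur coefficient of $f$. We write $f\ge g$ if $f-g$ has non-negative Schur
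coefficients, and $\pi_G$ for $1_G\ind^{S_n}$. If $G\le G'$ then $\pi_G\ge\pi_{G'}$.
Also $\pi_{G\times G'}=\pi_G\pi_{G'}$ and $\pi_{S_a\wr S_b}=h_b[h_a]$.

The first lemma lets us shrink a character without increasing $m$. Its use of
multiplication by a highest weight vector follows Brion \cite{Brion}.

\begin{lemma}\label{lem:shrink}
Let $f$ and $g$ be characters of symmetric groups.
\begin{enumerate}
\item $m(fg)\ge m(f)m(g)$.
\item If $\bar\nu$ is obtained from $\nu$ by deleting columns, then
\[ m(g\,s_\tau[s_\nu])\ge m(g\,s_\tau[s_{\bar\nu}]),\qquad
m(g\,s_\nu[h_2])\ge m(g\,s_{\bar\nu}[h_2]). \]
\item If $\bar\nu$ is obtained from $\nu$ by deleting rows, then
$m(g\,s_\tau[s_\nu])\ge m(g\,s_{\bar\tau}[s_{\bar\nu}])$, where $\bar\tau$ is one of
$\tau$ and its conjugate $\tau'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $s_{\la+\mu}$ occurs in $s_\la s_\mu$.

For (ii), let $V$ be a complex vector space of dimension greater than all the degrees
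involved, and let $U\le\mathrm{GL}(V)$ be the upper unitriangular group. The coefficient
of $s_\la$ in the character of a polynomial $\mathrm{GL}(V)$-module $X$ is the dimension
of the $\la$-weight space of $X^U$. Call a linear map $X\to X'$ a \emph{shift} if it is
injective, commutes with $U$, and adds a fixed weight to every weight. If there is a
shift then $m(X)\le m(X')$. A shift remains a shift if we apply a Schur functor
$\mathbf S^\tau$ or tensor with a fixed module.

Write $\nu=\bar\nu+\gamma$, and let $Z$ be $V$ or its symmetric square. By the
Borel--Weil theorem, the Cartan product
$\mathbf S^{\bar\nu}Z\otimes\mathbf S^\gamma Z\to\mathbf S^\nu Z$ is multiplication of
sections of line bundles on an irreducible variety, so it has no zero divisors. Hence
multiplication by a non-zero $U$-fixed weight vector of $\mathbf S^\gamma Z$ is a shift
$\mathbf S^{\bar\nu}Z\to\mathbf S^\nu Z$. This gives both inequalities.

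Part (iii) follows from (ii) by applying the involution $\omega$. It preserves $m$, and
sends $s_\tau[s_\nu]$ to $s_\tau[s_{\nu'}]$ or $s_{\tau'}[s_{\nu'}]$ according as $|\nu|$
is even or odd.
\end{proof}

Next come two counting bounds. Degree counts like the first are familiar from the
multiplicity-free case \cite{Wildon,Turek}, and from the study of the largest
Littlewood--Richardson coefficients \cite{PPY}.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{enumerate}
\item If $\rho$ is a character of $G\le S_n$ then
$m(\rho\ind^{S_n})\ge\rho(1)\sqrt{n!}\,e^{-2\sqrt n}/|G|$.
\item If $f$ is a character of $S_n$ then $m(f)\ge f(1^d)/\sigma(n,d)$. Here $f(1^d)$ is
the value of the symmetric function $f$ at $d$ variables equal to $1$, and $\sigma(n,d)$
is the number of symmetric $d\times d$ matrices of non-negative integers with sum $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\sum_\la\chi^\la(1)\le\sqrt{p(n)\,n!}$. This gives (i).
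Part (ii) follows from Schur's identity
$\sum_\la s_\la=\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:pleth}
\leavevmode
\begin{enumerate}
\item Let $\tau$ be a partition of $b$. Then $m(s_\tau[h_a])$ is at least $a/(2b)^8$ if
$b\ge3$, and at least $a^3/(3b)^{13}$ if $b\ge4$.
\item If $a,b\ge3$ then $bL(a,b)\ll1+\log m(h_b[h_a])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $d=3$ or $d=4$ respectively, and let $X=\binom{a+d-1}{a}\ge a^{d-1}/(d-1)!$.
If $X<b$ the claimed bound is less than $1$. Otherwise
\[ s_\tau[h_a](1^d)=s_\tau(1^X)\ge\binom Xb\ge(X/b)^d. \]
Since $\sigma(ab,d)\le(2ab)^{d(d+1)/2-1}$, the result follows from
Lemma~\ref{lem:count}(ii).

(ii) The function $\Phi(x,y)=(x+y)\log(x+y)-x\log x-y\log y$ is increasing in each
variable and homogeneous of degree $1$. For integers $x,y$ it satisfies
$L(x,y)\le\Phi(x,y)\le L(x,y)+\log(x+y+1)$. A symmetric matrix is determined by the
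parities of its diagonal entries, the integer parts of half these entries, and its
entries above the diagonal. Hence
\[ \log\sigma(ab,b)\le b\log2+\Phi\bigl(\tfrac12ab,\tfrac12b(b+1)\bigr)
=b\log2+\tfrac12b\,\Phi(a,b+1). \]
On the other hand $h_b[h_a](1^b)\ge\binom{a+b-1}{a}^b/b^b$. By Lemma~\ref{lem:count}(ii),
\[ b^{-1}\log m(h_b[h_a])\ge\tfrac12L(a,b)-O(\log(a+b)). \]
As $L(a,b)/\log(a+b)\to\infty$ when $\min(a,b)\to\infty$, this proves (ii) for
$a,b\ge A$, where $A$ is an absolute constant. If $b<A$ then $bL(a,b)\ll\log a$, and we
use (i). If $a<A$ then $bL(a,b)\ll b\log b$, while Lemmas~\ref{lem:shrink}(ii) and
\ref{lem:count}(i) give
\[ m(h_b[h_a])\ge m(h_b[h_3])\ge\frac{\sqrt{(3b)!}\,e^{-2\sqrt{3b}}}{6^b\,b!}
=\exp\bigl(\tfrac12b\log b-O(b)\bigr).\qedhere \]
\end{proof}

Call a partition \emph{even} if all its parts are even. If $\alpha$ has distinct parts,
let $2[\alpha]$ be the partition whose diagram is the union of the pairs of nodes
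$\{(i,j+1),(j,i)\}$ for $i\le j<i+\alpha_i$. We recall the decompositions
\begin{equation}\label{eq:known}
h_t[h_2]=\sum_\nu s_\nu,\qquad e_t[h_2]=\sum_\alpha s_{2[\alpha]},\qquad
h_2[h_a]=\sum_{j}s_{(2a-j,j)}.
\end{equation}
Here $\nu$ runs over the even partitions of $2t$, $\alpha$ over the partitions of $t$
with distinct parts, and $j$ over the even integers with $0\le j\le a$. (See
\cite[I.8]{Mac} or \cite{Wildon}.)

\begin{lemma}\label{lem:hyper}
\leavevmode
\begin{enumerate}
\item $m(B_n)=1$ and $m(W_n)\le4$.
\item If $J\le S_v$ and $d(d+1)\le2t+v$, then $m(B_{2t}\times J)\ge\binom d{\fl{v/2}}$.
\item If $J\le S_v$ and $v(v+1)\le2t$, then $m(B_{2t}\times J)\ge v!/|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The character $\pi_{W_{2t}}$ is the sum of $h_t[h_2]$, $e_t[h_2]$ and their images
under $\omega$. Each of these four is multiplicity-free, and its diagrams are unions of
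pairs of nodes taken from a fixed family of disjoint pairs. No two of its diagrams can
therefore differ by moving a single node, so it remains multiplicity-free when
multiplied by $h_1$.

(ii) Let $\la=(2d+x,2d-2,\dots,4,2)$ have size $2t+v$, so that $x\ge0$ and $x\equiv v$
mod $2$. Remove two nodes from each of any $\fl{v/2}$ rows, and one more node from the
first row if $v$ is odd. The nodes removed form a horizontal strip and leave an even
partition. Since $\pi_J\ge h_v$, Young's rule gives the bound.

(iii) Take an even partition $\nu$ of $2t$ whose first $v$ parts are distinct and
positive, and form $\la$ by adding a node to each of these rows. Then
$s_{\la/\nu}=h_1^v$, so $\langle s_\nu\pi_J,s_\la\rangle=v!/|J|$.
\end{proof}

\subsection{Groups with no $3$-cycle}
We need three results on permutation groups.

First, a primitive group of degree $b$ that does not contain $A_b$ has order less than
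$4^b$ (Praeger and Saxl \cite{PS}). Second, a subdirect product of non-abelian simple
groups is the direct product of full diagonal subgroups, taken over a partition of the
set of factors (Scott \cite{Scott}). Third, if $b$ is large and $j\le b/4$, then a
subgroup of $S_b$ of index less than $\binom bj$ has an invariant set of more than $b-j$
points, and contains the alternating group on that set \cite[Theorem~5.2B]{DM}.

We also need Bochert's bound: if $K\le S_u$ contains no $3$-cycle then
\begin{equation}\label{eq:bochert}
|K|\le u^{\fl{u/2}}.
\end{equation}
As it is usually stated for primitive groups \cite[Theorem~3.3B]{DM}, we recall the
argument. Let $X$ be a base for $K$ of least size. If $|X|>u/2$ then its complement is
not a base, so some $g\ne1$ in $K$ has support inside $X$. Choose $x$ moved by $g$, and
$g'\ne1$ in $K$ fixing $X\setminus\{x\}$ pointwise. The supports of $g$ and $g'$ meet in
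$x$ alone, so their commutator is a $3$-cycle. Hence $|X|\le u/2$, which gives
\eqref{eq:bochert}.

The next proposition shows that a group with no $3$-cycle whose order is close to
$|B_u|$ is itself close to $B_u$.

\begin{proposition}\label{prop:free}
Let $K\le S_u$ contain no $3$-cycle, and put $\delta=\log\max(1,|B_u|/|K|)$.
\begin{enumerate}
\item Some conjugate $B$ of $B_u$ satisfies $\log|K:K\cap B|\ll\delta+u$.
\item Suppose that $u$ is large and $\delta\le u/100$. Then $u=2t+k$ with $k\le u/10$,
where $W_{2t}\le K$ and the normalizer of $K$ in $S_u$ lies in $B_{2t}\times S_k$.
Moreover, with $\bar k=\fl{k/2}$, we have $|K|\le|B_{2t}|k^{\bar k}$ and
\[ (2t/k)^{\bar k}\le|B_u|/|K|\le4u^{\bar k}, \]
where zeroth powers are read as $1$. In particular, $|K|\le|B_u|$ whenever $u$ is large.
\item $\log m(K)\ll\delta+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $u$ is large. In each non-trivial orbit of $K$ choose a system of
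blocks that are minimal subject to having more than one point. The stabilizer of a block
then acts primitively on it. Call a block \emph{giant} if its size exceeds $\log u$ and
this primitive group contains the alternating group. Let $u_2$ be the number of points
in blocks of size $2$, and $u_3$ the number in the other non-giant blocks. By the
Praeger--Saxl bound, the group induced on a non-giant block of size $b$ has order at
most $(\log u)^b$.

Let $Q$ be the normal subgroup of $K$ whose elements fix every block setwise, act
trivially on non-giant blocks, and act evenly on each giant block. There are at most
$u_2/2+u_3/3+u/\log u$ blocks, so
\[ \log|K:Q|\le(u_2/2+u_3/3)\log u+u_3\log\log u+2u. \]
On each giant block $Q$ induces either the trivial group or the alternating group. By
Scott's lemma, $Q$ is a direct product of alternating groups with disjoint supports,
each acting diagonally on a set of giant blocks of equal size. Each factor acts on at
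least two blocks, because $K$ has no $3$-cycle. If the factors acting on exactly two
blocks move $u_2'$ points in all, and the others move $u_3'$ points, then
\[ \log|Q|\le(u_2'/2+u_3'/3)\log u. \]

For $b>6$ every automorphism of $A_b$ is induced by $S_b$. So when a factor acts on
exactly two blocks, there is a unique bijection between them that commutes with $Q$.
These bijections, together with the blocks of size $2$, form a $K$-invariant matching on
$u_2+u_2'$ points. Let $k_0\ge u_3+u_3'$ be the number of unmatched points. Adding the
last two inequalities gives, for large $u$,
\[ \log|K|\le\tfrac12u\log u-\tfrac17k_0\log u+2u. \]
Since $\log|B_u|\ge\frac12u\log u-u$, we obtain
\begin{equation}\label{eq:k0}
k_0\log u\le7(\delta+3u).
\end{equation}
Extend the matching to a maximal one, with stabilizer $B$. The pointwise stabilizer in
$K$ of the $k_0$ unmatched points lies in $B$, and has index at most $u^{k_0}$ in $K$.
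This proves (i).

(ii) Suppose that $\Delta$ is a $K$-invariant union of $t$ matched pairs, and that
$k=u-2t\le u/10$. Let $K'$ be the pointwise stabilizer of $\Delta$ in $K$. Then
$|K'|\le k^{\bar k}$ by \eqref{eq:bochert}, and
$(2t)^{\bar k}\le|B_u|/|B_{2t}|\le u^{\bar k}$. Hence
\begin{equation}\label{eq:index}
|B_u|/|K|\ge|B_{2t}:K^\Delta|\,(2t/k)^{\bar k}.
\end{equation}
In particular $|B_{2t}:K^\Delta|\le e^{u/100}$.

By \eqref{eq:k0} we have $k_0\ll u/\log u$, so this applies to the set of all
$t_0=(u-k_0)/2$ pairs. The group induced by $K$ on these pairs thus has index at most
$e^{u/100}<\binom{t_0}{\fl{u/50}}$ in $S_{t_0}$. It therefore contains the alternating
group on an invariant set of $t>t_0-u/50$ pairs. From now on let $\Delta$ be the union
of these $t$ pairs. Then $k\le u/10$, and \eqref{eq:index} applies again.

The intersection of $K^\Delta$ with the base group of $B_{2t}$ is an $A_t$-invariant
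subspace of $\mathbf F_2^t$. It has order greater than $2$, because
$|B_{2t}:K^\Delta|<2^{t-1}$. Adding a non-constant vector in it to its image under a
suitable $3$-cycle gives a vector of weight $2$. So this subspace contains the
even-weight subspace $E$.

Now $K''=K\cap\Sym(\Delta)$ is normal in $K^\Delta$, of index at most $k!<t!/2$. Its
image in $S_t$ therefore contains $A_t$, and by normality $K''\ge[E,K'']=E$. Since
$B_{2t}/E\cong S_2\times S_t$, taking the derived group of $K''/E$ shows that
$K''\ge W_{2t}$.

The set $\Delta$ is the only $K$-orbit of size greater than $u/2$. It has only one
$K$-invariant perfect matching, since a point stabilizer in $W_{2t}$ fixes just one
other point of $\Delta$. So the normalizer of $K$ lies in $B_{2t}\times S_k$. The
inequalities follow from \eqref{eq:index} and $|W_{2t}|\le|K|\le|B_{2t}||K'|$. Finally,
if $u$ is large and $|K|>|B_u|$, then $\delta=0$ and \eqref{eq:index} is contradicted.

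(iii) Let $B$ be any conjugate of $B_u$. The sum of the squares of the multiplicities
in $\pi_K$ is the number of $(K,K)$-double cosets. Since $m(B)=1$, there are at most
$p(u)$ double cosets of $B$, and each is a union of at most $|B:K\cap B|^2$ double
cosets of $K\cap B$. Hence
\begin{equation}\label{eq:rank}
\log m(K)\le\delta+\log|K:K\cap B|+2\sqrt u.
\end{equation}
Together with (i), this proves (iii) if $u$ is bounded or $\delta>u/100$.

Otherwise (ii) applies. If $k\le1$ then $m(K)\le4$ by Lemma~\ref{lem:hyper}(i). If
$2\le k\le u^{2/3}$ then $\delta\gg k\log u$, while
$m(K)\le m(\pi_{W_{2t}}h_1^k)\le4u^k$ by the branching rule. Suppose that $k>u^{2/3}$.
Then $\delta\ge\bar k\log9\gg k\ge\sqrt u$. As $|B_k|/|K'|\le|B_u|/|K|$, part (i)
applied to $K'$ gives a conjugate $B'$ of $B_k$ with $\log|K':K'\cap B'|\ll\delta$.
Choose $B\ge B_{2t}\times B'$. Since $W_{2t}\times K'$ has index at most $4$ in $K$, we
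have $|K:K\cap B|\le4|K':K'\cap B'|$, and \eqref{eq:rank} finishes the proof.
\end{proof}

\subsection{The upper bound}
Return to the notation of Theorem~\ref{thm:all}, and note that $K$ contains no
$3$-cycle. Write $\log P(G)=\kappa_1+\kappa_2+\delta$, where $\delta$ is as in
Proposition~\ref{prop:free} and
\[ \kappa_1=\sum_{i=3}^rL(a_i,i-2),\qquad\kappa_2=\sum_{i=1}^rL(\min(a_i,q),q). \]
Put $R=2^rr!$. For $r\ge1$ we have $\kappa_1\ge\log(r-1)!$, so in all cases
\begin{equation}\label{eq:R}
r+\log R\ll\kappa_1+1.
\end{equation}

Since $G\ge K\times\prod A_{a_i}$, we have $\pi_G\le\pi_K\prod(h_{a_i}+e_{a_i})$. Choose
$g_i\in\{h_{a_i},e_{a_i}\}$ for each $i$, and put $f_i=\pi_Kg_1\cdots g_i$. We claim that
\begin{equation}\label{eq:step}
\log\frac{m(f_i)}{m(f_{i-1})}\le L\bigl(a_i,\max(i-2,0)\bigr)+12L(\min(a_i,q),q).
\end{equation}
Granted this, $\log m(G)\le r\log2+\log m(K)+\kappa_1+12\kappa_2$. The upper bound then
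follows from \eqref{eq:R} and Proposition~\ref{prop:free}(iii).

To prove \eqref{eq:step}, fix $\la$ occurring in $f_i$. By the rules of Young and Pieri,
it is enough to bound the number $T$ of partitions $\nu$ occurring in $f_{i-1}$ such that
$\la/\nu$ is a horizontal strip (if $g_i=h_{a_i}$) or a vertical strip (if $g_i=e_{a_i}$).
Suppose that $x$ of $g_1,\dots,g_{i-1}$ are complete symmetric functions and the other
$y=i-1-x$ are elementary. Every partition occurring in $g_1\cdots g_{i-1}$ lies in the
union of the first $x$ rows and the first $y$ columns. Hence the nodes of $\nu$ outside
this region form a partition $\nu^\circ$ of size at most $u$.

Suppose first that $a_i\ge q$. There are at most $(u+1)e^{3\sqrt u}\le e^{8q}$ choices
for $\nu^\circ$. Given $\nu^\circ$, the partition $\nu$ is determined by the number of
nodes of $\la/\nu$ in each of the first $x$ rows, and in each of the first $y$ columns
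below row $x$. These $i-1$ numbers have a prescribed sum, which is at most $a_i$. So
$\log T\le8q+L(a_i,\max(i-2,0))$, and $8q\le12L(q,q)$.

Now suppose that $a_i<q$. Like $\nu$, the partition $\la$ has at most $u$ nodes outside
a union of initial rows and columns, now $i$ in number. A partition of size at most $u$
has at most $2q$ removable nodes, so $\la$ has at most $i+2q$. A horizontal strip removed
from $\la$ is determined by how many nodes it takes from the row of each removable node,
and likewise for vertical strips and columns. Therefore
\[ \log T\le L(a_i,i+2q)\le L\bigl(a_i,\max(i-2,0)\bigr)+3L(a_i,q). \]
This proves \eqref{eq:step}.

\subsection{The lower bound}
Put $\ell=1+\log m(G)$. We must show that $\kappa_1+\kappa_2+\delta\ll\ell$. Let
$H=G^\Sigma$, and let $r_a$ be the number of cells of size $a$. Then
\begin{equation}\label{eq:over}
G\le H\times\prod_aS_a\wr S_{r_a},\qquad K\trianglelefteq H,\qquad|H|\le R|K|.
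\end{equation}
The last inequality holds because
$|H|\prod(a_i!/2)\le|G|\le|K|\,r!\prod a_i!$.

\medskip\noindent\emph{Step 1: $\kappa_1\ll\ell$.}
We may assume that $r\ge3$. Let $i_0=0$, and let $i_1$ be the greatest index with
$a_{i_1}=a_3$. For $j\ge1$, if $2i_j\le r$ let $i_{j+1}$ be the greatest index with
$a_{i_{j+1}}=a_{2i_j}$, and otherwise stop. Put $b_j=i_j-i_{j-1}$ and $c_j=a_{i_j}$. Then
$b_j\ge\max(3,i_j/2)$, and there are $O(\log r)$ values of $j$.

Cells of equal size have their indices in the same interval $(i_{j-1},i_j]$. So we may
use Lemma~\ref{lem:shrink}(ii) to reduce all the cells in the $j$th interval to size
$c_j$ in \eqref{eq:over}. As $h_b[h_c]h_{b'}[h_c]\ge h_{b+b'}[h_c]$,
Lemma~\ref{lem:shrink}(i) gives $m(G)\ge\prod_jm(h_{b_j}[h_{c_j}])$.

By construction, for each $i$ with $3\le i\le r$ there is some $j$ with $a_i\le c_j$ and
$i\le2i_j$. Using subadditivity and Lemma~\ref{lem:pleth}(ii), we get
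\[ \kappa_1\le\sum_j2i_jL(c_j,2i_j)\le16\sum_jb_jL(c_j,b_j)\ll\ell+\log r. \]
Since $\kappa_1\ge\log(r-1)!$, the term $\log r$ can be absorbed, and so
$\kappa_1\ll\ell$.

By \eqref{eq:R} we now have $r+\log R\ll\ell$. If $u$ is bounded then
$\kappa_2+\delta\ll r+1\ll\ell$. We therefore assume that $u$ is large, so that
$|K|=e^{-\delta}|B_u|$.

For the remaining steps we choose an integer $z\ge3$, and now write $b_i=\min(a_i,z)$ and
$w=\sum b_i$. Reducing the cells to these sizes in \eqref{eq:over} gives a group
$J\le S_w$ with
\begin{equation}\label{eq:trunc}
m(G)\ge m(H\times J),\qquad|J|\le r!\prod b_i!.
\end{equation}

\medskip\noindent\emph{Step 2: $\kappa_2+\delta\ll\ell+q$.}
Take $z=q$ and apply Lemma~\ref{lem:count}(i) to $H\times J$. Using \eqref{eq:B} and
$(u+w)!\ge u!\,q^{2w}$, we find that
\[ \log m(G)\ge\delta+\sum_i\log\frac{q^{b_i}}{b_i!}-2\sqrt{u+w}-\tfrac12\log(u+1)-2\log R. \]
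If $1\le b\le q$ then $\log(q^b/b!)=\sum_{j\le b}\log(q/j)\ge L(b,q)/6$. Indeed every
term is non-negative, and for $j\le\lceil b/2\rceil$ we have $q/j\ge3/2$ and hence
$3\log(q/j)\ge\log(1+q/j)$. So the sum over $i$ is at least $\kappa_2/6$. Since
$w\log2\le\kappa_2$, we have $2\sqrt{u+w}\le\kappa_2/12+O(q)$, and the claim follows.

\medskip\noindent\emph{Step 3: $\kappa_2+\delta\ll\ell$.}
If $\ell\ge q$ this follows from Step~2. Otherwise $\kappa_2+\delta\le C_1q$ for an
absolute constant $C_1\ge1$, and Proposition~\ref{prop:free}(ii) applies. It gives
$H\le B_{2t}\times S_k$ and $\bar k\log(2t/k)\le C_1q$. The latter shows first that
$k\ll q$, and then that $k\ll q/\log u$. Thus $k\le q/8$.

Take $z=\fl{e^{-8C_1}q}$. By \eqref{eq:L} we have $L(b_i,q)\ge8C_1b_i$, so $w\le q/8$.
By subadditivity, $\kappa_2\ll\sum L(b_i,q)$. Let $v=k+w$. If $v\le1$ then $r=0$ and
$\delta\le\log4$, and we are done. Suppose that $v\ge2$.

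The group induced by $H$ on the $k$ unmatched points has order at most
$|H|/|W_{2t}|\le4Rk^{\bar k}$. Let $J'\le S_v$ be its direct product with $J$. By
\eqref{eq:trunc},
\[ m(G)\ge m(B_{2t}\times J'),\qquad|J'|\le4R^2k^{\bar k}\prod b_i^{b_i}. \]
Since $q(q-1)\le2t$ and $v\le q/4$, Lemma~\ref{lem:hyper} gives both
\[ m(G)\ge\binom{q-1}{\fl{v/2}}\ge(q/v)^{v/3}\qquad\text{and}\qquad
m(G)\ge\frac{(v/e)^v}{|J'|}. \]
Hence $m(G)^4\ge(q/e)^v/|J'|$. Taking logarithms, and using $k\le q$, $b_i\le q/8$ and
\eqref{eq:L}, we obtain
\begin{align*}
4\log m(G)+\log(4R^2)&\ge k\log\frac qe-\log k^{\bar k}+\sum_ib_i\log\frac q{eb_i}\\
&\ge\tfrac13k\log q+\tfrac13\sum_iL(b_i,q).
\end{align*}
The left-hand side is $O(\ell)$, and $\delta\le\bar k\log u+\log4\ll k\log q+1$. This
completes Step~3 and the proof of Theorem~\ref{thm:all}.\qed

\section{Proof of Theorem~\ref{thm:bounded}}
We deal with the converse first. Case (b) is Lemma~\ref{lem:hyper}(i). In case (a), put
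$k=n-a-b$, so that $\pi_G\le(h_a+e_a)(h_b+e_b)h_1^k$. Each of $h_ah_b$, $h_ae_b$, $e_ah_b$
and $e_ae_b$ is multiplicity-free, and its partitions have at most two removable nodes.
After $i$ nodes have been added there are at most $i+2$. By the branching rule,
$m(G)\le4\prod_{i=1}^k(i+2)=2(k+2)!$.

Now let $M$ be large, let $n\ge(M+1)(M+2)$, and suppose that $m(G)\le M$. By
Theorem~\ref{thm:all} and \eqref{eq:R}, each of $r$, $\kappa_2$ and $\delta$ is
$O(\log M)$.

\subsection{The case $u>(\log M)^3$}
Here $L(q,q)\ge q\log2>\kappa_2$, so every cell has size less than $q$. Hence
$\sum a_i\le\kappa_2/\log2\ll\log M$. Proposition~\ref{prop:free}(ii) applies, with
$k\ll\delta+1$. Therefore
\[ W_{2t}\le G\le B_{2t}\times S_v,\qquad v=n-2t\ll\log M. \]
If $v\ge2$ then Lemma~\ref{lem:hyper}(ii), with $d=M+1$, gives
$m(G)\ge\binom{M+1}{\fl{v/2}}>M$. So $v\le1$, and (b) holds.

\subsection{The case $u\le(\log M)^3$}
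Set $a_i=0$ for $i>r$. We suppose that $n-a_1-a_2\ge2M$ and derive a contradiction. This
will establish (a).

If $a_4\ge\sqrt M$, let $b\ge4$ be the number of cells of size at least $a_4$. Then
\eqref{eq:over} and Lemmas~\ref{lem:shrink} and \ref{lem:pleth}(i) give
\[ m(G)\ge m(h_b[h_{a_4}])\ge M^{3/2}/(3r)^{13}>M. \]
So $a_4<\sqrt M$. Put $c=a_3$ and $z=n-a_1-a_2-a_3$. Then $z\le u+r\sqrt M<M$ and
$c+z\ge2M$, so $c>M>a_4$. In the same way as before, $M\ge m(h_3[h_c])\ge c/6^8$. On the
other hand $a_1\ge(n-z)/3>M^2/3$, and so $a_1>c+z$.

Young's rule shows that $s_{(2c,c)}$ occurs $c+1$ times in $h_c^3$. By
Lemma~\ref{lem:shrink}(ii),
\begin{equation}\label{eq:three}
m(h_xh_yh_c)\ge c+1>M\qquad\text{whenever }x,y\ge c.
\end{equation}
There are three possibilities.

If $a_1>a_2>c$ then $\pi_G\ge h_{a_1}h_{a_2}h_ch_z$, and \eqref{eq:three} gives $m(G)>M$.

If $a_1=a_2$ then $\pi_G\ge h_2[h_{a_1}]h_y$, where $2M\le y=c+z\le a_1$. By
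\eqref{eq:known} and Young's rule, $s_{(2a_1,y)}$ occurs $\fl{y/2}+1>M$ times in this
product.

If $a_2=c$ then $\pi_G\ge h_{a_1}h_2[h_c]h_z$. When $z=0$ we have $c\ge2M$, and
$s_{(a_1+c,c)}$ occurs $\fl{c/2}+1>M$ times. When $z\ge1$ we may replace $h_z$ by $h_1$,
by Lemma~\ref{lem:shrink}(ii). It follows from \eqref{eq:known} that
$h_2[h_c]h_1\ge h_{c+1}h_c$, so \eqref{eq:three} again gives $m(G)>M$.

Each possibility contradicts $m(G)\le M$, and the theorem follows.\qed

\subsection{Corollaries}
The first corollary is immediate from Theorem~\ref{thm:bounded}.

\begin{corollary}
The function $m$ is bounded on a family of subgroups of symmetric groups if and only if
there exists $k$ such that each member $G\le S_n$ of the family either contains
$A_a\times A_b$ with $n-a-b\le k$, or lies between $W_n$ and $B_n$.\qed
\end{corollary}

For transitive groups there is a gap in the possible values of $m$.

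\begin{corollary}
There is an absolute constant $c>0$ such that every transitive $G\le S_n$ has either
$m(G)\le4$ or $m(G)\ge cn$.
\end{corollary}

\begin{proof}
We may assume that $n$ is large. By transitivity, $u=n$ or $u=0$. Suppose that $u=n$. If
$\delta>n/100$ then $\log m(G)\gg n$ by Theorem~\ref{thm:all}. Otherwise
Proposition~\ref{prop:free}(ii) gives $G\ge W_n$, and so $m(G)\le4$.

If $u=0$ then there are $r$ cells of size $a=n/r$. When $r\le2$ we have $m(G)\le4$, as
at the start of this section. When $r\ge3$ we have $m(G)\ge m(h_r[h_a])$. For bounded $r$
apply Lemma~\ref{lem:pleth}(i). For large $r$ apply Lemma~\ref{lem:pleth}(ii), noting that
$L(a,r)\ge\log(a+r)\ge\frac12\log n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:chars}}
In this section \emph{bounded} means bounded in terms of $M$. We need one further lemma.

\begin{lemma}\label{lem:twonodes}
As $|\mu|\to\infty$, we have $m(s_\mu[h_2]\,h_1^2)\to\infty$.
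\end{lemma}

\begin{proof}
Suppose that $m(s_\mu[h_2]h_1^2)\le M$. We must show that $|\mu|$ is bounded. If $\mu$
has at least $a$ columns of length $b$, then Lemma~\ref{lem:shrink}(ii) gives
$m(s_{(a^b)}[h_2]h_1^2)\le M$.

First take $a=1$, and let $d=\fl{\sqrt{b+1}}$. There is a partition
$\alpha=(2d-1+x,2d-3,\dots,3,1)$ of $b+1$ with $x\ge0$. Reducing any one of its $d$ parts
by $1$ gives a partition $\beta$ of $b$ with distinct parts, and $2[\beta]\subset2[\alpha]$.
By \eqref{eq:known}, $s_{2[\alpha]}$ occurs at least $d$ times in $e_b[h_2]h_1^2$. So the
column lengths of $\mu$ are bounded.

It remains to bound $a$ for each $b$. If $b=1$ this follows from
Lemma~\ref{lem:hyper}(ii) with $v=2$. If $b\ge2$ then
$\chi^{(a^b)}(1)\ge\chi^{(a,a)}(1)\ge2^{a-1}$. So Lemma~\ref{lem:count}(i) and
\eqref{eq:B} give
\[ M\ge m(s_{(a^b)}[h_2])\ge2^{a-1}e^{-2\sqrt{2ab}}/\sqrt{2ab+1}, \]
and $a$ is bounded.
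\end{proof}

Suppose that $m(\rho\ind^{S_n})\le M$. By transitivity of induction, every subgroup of
$S_n$ containing $G$ has an irreducible character with the same property. We apply this
to the overgroup in \eqref{eq:over}. The description of the irreducible characters of
wreath products \cite[Chapter~4]{JK} gives
\begin{equation}\label{eq:general}
m\Bigl(f\prod_\nu s_{\tau(\nu)}[s_\nu]\Bigr)\le M.
\end{equation}
Here $f$ is a character of $S_u$ induced from $H$, and the $\tau(\nu)$ are partitions
with $\sum_{|\nu|=a}|\tau(\nu)|=r_a$ for each $a$. By Lemma~\ref{lem:shrink}, the
inequality survives if we discard factors, or delete rows or columns from the partitions
$\nu$, at the cost of conjugating some of the $\tau(\nu)$.

\medskip\noindent\emph{The number of cells is bounded.}
From a partition of size at least $5$ we can delete a row or a column and leave at least
three nodes. So we may reduce each $\nu$ to size $3$ or $4$, and discard $f$. What
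remains is induced from a subgroup of order at most $24^rr!$, in a symmetric group of
degree between $3r$ and $4r$. By Lemma~\ref{lem:count}(i),
$M\ge\sqrt{(3r)!}\,e^{-4\sqrt r}/(24^rr!)$. Hence $r$ is bounded.

\medskip\noindent\emph{The fifth cell is bounded.}
Suppose that $r\ge5$, and put $x=\lceil\sqrt{a_5}\,\rceil$. Every partition of size at
least $a_5$ has a row or a column of length at least $x$. After applying $\omega$ if
necessary, we may therefore assume that $b=\sum_{\nu_1\ge x}|\tau(\nu)|$ is at least $3$.
Reduce each $\nu$ with $\nu_1\ge x$ to $(x)$, and discard the other factors. The resulting
product contains $s_\tau[h_x]$ for some partition $\tau$ of $b$. By
Lemma~\ref{lem:pleth}(i), $x\le M(2r)^8$.

\medskip
It follows that (a) holds if $u$ is bounded. We may thus assume that $u$ is as large as
we please in terms of $M$. Since $m(f)\le M$, Lemma~\ref{lem:count}(i), \eqref{eq:B} and
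\eqref{eq:over} give $|B_u|/|K|\le MR\sqrt{u+1}\,e^{2\sqrt u}$. So
Proposition~\ref{prop:free}(ii) applies, and
\[ W_{2t}\le G\le B_{2t}\times J, \]
where $2t\ge9u/10$ and $J$ is the group induced by $G$ on the other $v=n-2t$ points.

Passing to an irreducible character of $B_{2t}\times J$, we obtain
$m(s_\mu[h_2]s_\nu[e_2]\,g)\le M$, where $|\mu|+|\nu|=t$ and $g$ is induced from $J$ to
$S_v$. After applying $\omega$ if necessary, $|\mu|\ge t/2$. Suppose that $g$ contains
$s_\theta$, where $\theta$ is neither a single row nor a single column. We can reduce
$\theta$ to either $(2)$ or $(1,1)$ by deleting rows and columns. As $h_1^2=h_2+e_2$,
Lemma~\ref{lem:shrink} gives $m(s_\mu[h_2]h_1^2)\le2M$. This contradicts
Lemma~\ref{lem:twonodes}.

So every constituent of $g$ is linear, and $A_v$ lies in the kernel of $g$. The kernel of
a character induced from $J$ is contained in $J$, and hence $A_v\le J$. Finally,
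$G\cap S_v$ is normal in $J$, with quotient a section of the $2$-group $B_{2t}/W_{2t}$.
It therefore contains every $3$-cycle of $J$. This proves (b).

\medskip
We turn to the converse. A group in (b) has index at most $8$ in
$B_{2t}\times S_{n-2t}$. By the theorem of Inglis, Richardson and Saxl \cite{IRS}, the
character $1\times\sgn$ of this group induces to a multiplicity-free character of $S_n$.

A group $G$ in (a) has at most four cells of size greater than $N+8$, and they cover all
but $k\le5N+32$ points. Let $Y$ be the product of the symmetric groups on these cells.
Then $G$ normalizes $Y$, and $|GY:G|\le16$. Some linear character of $Y$ induces to
$h_ah_be_ce_dh_1^k$, where $a,b,c,d\ge0$. By transitivity of induction, it suffices to
bound the coefficients of this product.

The coefficient of $s_\la$ in $h_ah_be_ce_d$ is at most the number of chains
$\nu\subseteq\eta\subseteq\la$ in which $\nu$ is a partition of $a+b$ with at most two
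rows, and $\eta/\nu$ and $\la/\eta$ are vertical strips of sizes $c$ and $d$. There are at
most four choices for $(\nu_1,\eta_1)$, and then at most two for $\eta_2$. These determine
the chain, since $\eta_j\le1$ for $j\ge3$. So $m(h_ah_be_ce_d)\le8$. Each $\la$ that occurs
lies in the union of two rows and two columns, and so has at most four removable nodes.
By the branching rule, $m(h_ah_be_ce_dh_1^k)\le8(k+4)!/4!$. This completes the proof of
Theorem~\ref{thm:chars}.\qed

\section{Two examples}
We end by showing that both numerical bounds in Theorem~\ref{thm:bounded} are exact.

\subsection{}
Let $M\ge2$, let $c=2M-1$, and for $n\ge3c$ let $G=S_{n-2c}\times(S_c\wr S_2)$. By
\eqref{eq:known}, $h_2[h_c]$ is a sum of $M$ Schur functions. Young's rule therefore
gives $m(G)\le M$. Since $G$ contains $3$-cycles, it does not lie in $B_n$. Its cells
have sizes $n-2c$, $c$ and $c$, so every subgroup $A_a\times A_b$ of $G$ has
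$n-a-b\ge2M-1$. Thus the bound in (a) cannot be reduced.

\subsection{}
Suppose that $2M+5\le n<(M+1)(M+2)$. Choose $v\in\{2,3\}$ with $v\equiv n$ mod $2$, and
let $G=B_{n-v}\times S_v$. The coefficient of $s_\la$ in $\pi_G$ counts the even
partitions $\nu$ for which $\la/\nu$ is a horizontal strip of size $v$.

If $\la$ has $v$ or more odd rows, there is at most one such $\nu$. Otherwise it has
$v-2$ odd rows. Let $\la^-$ be the even partition obtained by removing a node from the
odd row, if there is one. Each $\nu$ is obtained by removing two nodes from one row of
$\la^-$. The coefficient is therefore at most the number $d$ of distinct parts of
$\la^-$. Since $d(d+1)\le n$, we have $d\le M$, and so $m(G)\le M$.

However, $G$ is intransitive if $v=2$ and contains a $3$-cycle if $v=3$, so it does not
lie between $W_n$ and $B_n$. Moreover every subgroup $A_a\times A_b$ of $G$ has $a+b\le5$,
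and hence $n-a-b\ge2M$. So the conclusion of Theorem~\ref{thm:bounded} fails for every
$n$ in this range.

\end{document}
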